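\documentclass[11pt]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\List}{\mathrm{List}}
\newcommand{\poly}{\mathrm{poly}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Linear-time Erasure List-decoding of Expander Codes\\ with Optimal List Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an expander code of length $nd$ whose inner code has length $d$, relative distance $\delta$ and $r$'th generalized relative distance $\delta_r$. We show that it can be list-decoded from $(1-\eps)\delta\delta_r nd$ erasures in linear time, and that the list is an affine space of dimension at most $12r^2\delta_r/\delta$. The previous bound, due to Ron-Zewi, Wootters and Z\'emor, was $O(4^r/(\eps\delta)^4)$, and it required more expansion. Our bound is optimal up to an absolute constant. We require a normalized second eigenvalue that decays like $2^{-r}$, and we show that this decay is necessary.

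For graphs with stronger expansion we replace the constant $12$ by the optimal constant $1/4$. This follows from a lower bound on all generalized distances of an expander code. When the generalized distances of the inner code form a concave sequence, this bound matches the Wei--Yang formula for tensor codes up to a factor $1-\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A list-decoder must find every codeword that could have produced a given corrupted word. Two things determine how useful it is: its running time, and the length of the list. In this paper we study both for the \emph{expander codes} of Sipser and Spielman~\cite{SS96}, when the corruptions are erasures.

The expander code $\cC(G,\cC_0)$ is built from a $d$-regular bipartite graph $G$ with $n$ vertices on each side and a linear \emph{inner code} $\cC_0\subseteq\F_2^d$. Its codewords assign a bit to each edge, in such a way that every vertex sees a codeword of $\cC_0$. Let $\lambda$ be the second singular value of $G$, which we call its \emph{expansion}, and let $\delta$ be the relative distance of $\cC_0$. If $\lambda/d$ is small, then roughly a $\delta^2$ fraction of erasures can be corrected uniquely in linear time~\cite{SS96,Zem01}. We are interested in larger fractions.

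\paragraph{Erasure list-decoding.}
For a linear code $\cC\subseteq\F_2^N$ and a word $z\in(\F_2\cup\{\bot\})^N$, let $\List_\cC(z)$ be the set of codewords that agree with $z$ outside the erased set $F=\{i: z_i=\bot\}$. A nonempty list is a coset of the space of codewords supported on $F$, so it has size $2^a$, where $a$ is its dimension. The \emph{support} of a subspace is the union of the supports of its elements. The $k$'th \emph{generalized distance} $\delta_k(\cC)$ is the smallest fraction of coordinates in the support of a $k$-dimensional subspace of $\cC$ (and is infinite if $k>\dim\cC$). Thus all lists arising from $e$ erasures have dimension below $k$ exactly when $\delta_k(\cC)>e/N$; see~\cite{Gur03}.

Throughout, $\delta_j$ means $\delta_j(\cC_0)$, with $\delta_0=0$ and $\delta_1=\delta$. Also, $r$ is an integer with $1\le r\le\dim\cC_0$, and $0<\eps<1$.

Ron-Zewi, Wootters and Z\'emor~\cite[Theorem 1.2]{RWZ21} proved that if
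\[ \frac{\lambda}{d}\le\frac{(\eps\delta)^2}{2^{r+4}}, \]
then $\cC(G,\cC_0)$ can be list-decoded from $(1-\eps)\delta\delta_r nd$ erasures in time $n\cdot\poly(2^rd/(\eps\delta))$, with a list of dimension at most $2^{2r+7}/(\eps\delta)^4$. The resulting list size is doubly exponential in $r$. They left open whether it can be improved, and they raised the problem of describing the generalized distances of expander codes in the worst case.

\paragraph{Our Results.}
Our main theorem handles the same number of erasures under a weaker hypothesis. The dimension of the list becomes quadratic in $r$ and independent of $\eps$.

\begin{theorem}\label{thm:main}
Let $G$ be a $d$-regular bipartite graph with $n$ vertices on each side and expansion $\lambda$, and let $\cC=\cC(G,\cC_0)$. Suppose that
\[ \frac{\lambda}{d}\le\frac{(\eps\delta)^{3/2}}{2^{r+2}\sqrt{\delta_r}}. \]
There is a deterministic algorithm \textsc{PeelDecode} that takes a word $z$ with at most $(1-\eps)\delta\delta_r nd$ erasures and runs in time $O(nd^3+d^6)$. It either reports correctly that $\List_\cC(z)$ is empty, or outputs $A\in\F_2^{nd\times a}$ and $b\in\F_2^{nd}$ with $\List_\cC(z)=\{Ax+b: x\in\F_2^a\}$, where
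\[ a=\dim\List_\cC(z)\le 12\,r^2\,\frac{\delta_r}{\delta}. \]
\end{theorem}

The constant in the running time is absolute, and the term $d^6$ is needed only when $n<2d$. With more expansion, we can bound the generalized distances of $\cC$ precisely.

\begin{theorem}\label{thm:gd}
Let $r\ge2$ and suppose that $\lambda/d\le\eps^2\delta\,2^{-\binom r2-3}$. Let $\varphi:\{0,1,2,\dots\}\to\mathbb{R}$ be concave and nondecreasing, with $\varphi(0)=0$ and $\varphi(j)\le\delta_j$ for $j<r$. For $k\ge1$ put
\[ \omega_k=\min\sum_{i=1}^t\big(\varphi(i)-\varphi(i-1)\big)\,\delta_{k_i}, \]
where the minimum is over all $t$ and all integers $r>k_1\ge\dots\ge k_t\ge1$ with sum $k$. Then, for every $k\ge 1$, the code $\cC=\cC(G,\cC_0)$ satisfies
\[ \delta_k(\cC)>(1-\eps)\min\{\delta\delta_r,\ \omega_k\}. \]
\end{theorem}

The case $k=r=2$, $\varphi(j)=j\delta$ gives $\delta_2(\cC)>(1-\eps)\delta\min\{\delta_2,2\delta\}$, which is \cite[Lemma 1.3]{RWZ21}. Two other choices of $\varphi$ give the following.

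\begin{corollary}\label{cor:sharp}
Let $r\ge 2$ and suppose that $\lambda/d\le\eps^2\delta\,2^{-\binom r2-3}$.
\begin{enumerate}
\item \textsc{PeelDecode} list-decodes $\cC$ from $(1-\eps)\delta\delta_rnd$ erasures, and the list has dimension less than $r^2\delta_r/(4\delta)$.
\item Suppose that $\delta_0,\delta_1,\dots,\delta_r$ is a concave sequence, and put
\begin{equation}\label{eq:WY}
\omega=\min\Big\{\sum_{i=1}^t(\delta_i-\delta_{i-1})\,\delta_{k_i}\ :\ t\ge1,\ k_1\ge\dots\ge k_t\ge1,\ \sum_{i}k_i=r\Big\}.
\end{equation}
Then $\delta_r(\cC)>(1-\eps)\omega$, and \textsc{PeelDecode} list-decodes $\cC$ from $(1-\eps)\omega nd$ erasures with list size at most $2^{r-1}$.
\end{enumerate}
\end{corollary}

Expression~\eqref{eq:WY} is the Wei--Yang formula~\cite{WY93,Sch00}. It equals $\delta_r(\cC_0\otimes\cC_0)$ if $\cC_0$ satisfies the \emph{chain condition}, meaning that its generalized distances are attained by a chain of nested subcodes. The tensor code $\cC_0\otimes\cC_0$ is an expander code on the complete bipartite graph. So for concave inner codes with the chain condition, Item 2 determines the worst case of $\delta_r(\cC)$ up to the factor $1-\eps$.

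Our last result shows that neither the list dimension nor the factor $2^{-r}$ in Theorem~\ref{thm:main} can be improved substantially.

\begin{theorem}\label{thm:lower}
For all integers $r\ge2$ and $M\ge4$ and every $\mu_0>0$, there is an inner code $\cC_0$ with $\frac1{2M}<\delta\le\frac1M$ and $\delta_r=1$ for which each of the following exists for infinitely many $n$.
\begin{enumerate}
\item An expander code $\cC(G,\cC_0)$ with $\lambda/d\le\mu_0$ such that, for every $\eps$, some word with at most $(1-\eps)\delta\delta_rnd$ erasures has a list of dimension at least
$(r-1)^2\big\lfloor(1-\eps)\delta_r/(4\delta)\big\rfloor$.
\item An expander code $\cC(G,\cC_0)$ with $\lambda/d\le5\delta2^{-r}$ such that some word with at most $\frac12\delta\delta_rnd$ erasures has a list of dimension at least $\frac1r\log_2(n/M)$.
\end{enumerate}
In both cases $G$ is the double cover of a simple graph, as in~\cite{RWZ21}.
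\end{theorem}

By Item 1, the dimension bound in Theorem~\ref{thm:main} is optimal up to a constant factor. The bound in Corollary~\ref{cor:sharp}(1) is optimal up to a factor that tends to $1$ as $r,\delta_r/\delta\to\infty$ and $\eps\to0$. By Item 2 and Theorem~\ref{thm:prelim} below, at $\eps=1/2$ the threshold on $\lambda/d$ that guarantees a list size independent of $n$ is $\Theta(\delta2^{-r})$. Theorem~\ref{thm:main} asks for an extra factor $\sqrt{\delta/\delta_r}$. We do not know whether this factor can be removed, or whether Theorem~\ref{thm:gd} holds with $2^{-O(r)}$ in place of $2^{-\binom r2}$.

\subsection{Technical Overview}\label{sec:overview}

The algorithm follows the plan of~\cite{RWZ21}. It list-decodes the inner code at each vertex with few erasures, and groups edges whose values determine each other into classes. It then assigns a variable to each large class, propagates these variables through the graph, and solves a linear system. We analyze it through the set of edges on which propagation could get stuck, and this needs less expansion. The number of variables is still about $4^r$. The main work is to show that the solution space is far smaller.

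Let $V$ be the space of codewords supported on the erasures. Each edge defines a linear functional on $V$, and the edges at a vertex $v$ span a subspace $U_v$ of the dual space $V^*$. At vertices with few erasures, $\dim U_v<r$. For this overview, treat $\delta$ and $\eps$ as constants. We want to show that the spaces $U_v$ of $O(r)$ random right vertices have a sum $W$ that contains most of the other $U_v$. A short iteration then gives $\dim V=O(r^2)$.

In a tensor code this is easy, because every row shares an edge with every column. In a sparse graph, two random vertices $u,v$ are not adjacent, and we must use expansion to show that $U_u$ and $U_v$ intersect. When $\lambda/d\approx2^{-r}$, the quantity that expansion controls is the cardinality $|U_u\cap U_v|$. A lower bound on its mean says little about the mean of $\dim(U_u\cap U_v)$, since rare large intersections may dominate.

We therefore measure progress by cardinality as well. For a set $P$ of left vertices, we track the potential $\Phi_P(W)=\frac1n\sum_{u\in P}|U_u\cap W|/|U_u|$. Adding a random $U_v$ to $W$ increases it by a constant factor with constant probability, provided that $\Phi_P(W)\gtrsim2^{-r}$ and that $W$ contains no $U_u$ with $u\in P$. The potential can grow by a total factor of at most $2^r$. So after $O(r)$ steps $W$ contains some such $U_u$, except with probability $2^{-2r}$.

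To use this, fix a right vertex $v$ and a hyperplane $N$ of $U_v$. Let $P$ be the set of $u$ for which $U_u$ meets $U_v\setminus N$. This set may be tiny, but only if the intersections are large. The two effects cancel if we start the process at $N$ rather than at $0$, and we get $\Phi_P(N)\gtrsim2^{-r}$ for a typical $v$. When the process reaches a vertex of $P$, the sampled spaces span an element of $U_v\setminus N$. A union bound over $N$ shows that they span all of $U_v$.

For Theorem~\ref{thm:gd}, the stronger expansion lets us control the event $U_u\cap U_v\ne0$ itself, by M\"obius inversion. We can then remove one right vertex at a time with almost no loss.

\subsection{Related Work}\label{sec:related}

\paragraph{Work on list-decoding expander codes.}
The closest work is~\cite{RWZ21}, whose bounds are the best we know of for this problem. The local lists, the classes of edges and the symbolic propagation in Section~\ref{sec:alg} are taken from that paper, which builds on the list-recovery algorithm of Hemenway and Wootters~\cite{HW18}.

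Later work treats errors, which we do not consider. Jeronimo, Srivastava and Tulsiani~\cite{JST23} decode up to the Johnson bound in polynomial time. Srivastava and Tulsiani~\cite{ST25}, and concurrently Jeronimo and Singh~\cite{JS25}, give near-linear-time decoders based on regularity lemmas. If the inner lists have size $K$, the bound of~\cite{ST25} on the global list size is $\exp(\poly(K))$. The bound of~\cite{RWZ21} has the same form, with $K=2^{r-1}$. In these terms our bound for erasures is $K^{O(\log K)}$, for fixed $\delta_r/\delta$.

Optimal list sizes~\cite{JMST25} and subspace design properties~\cite{GGH26} are known for the Alon--Edmonds--Luby construction, a different expander-based code over a larger alphabet. Like~\cite{GGH26}, we attach subspaces of a dual space to the vertices.

\paragraph{Work on tensor codes and related techniques.}
Wei and Yang~\cite{WY93} introduced formula~\eqref{eq:WY}, and Schaathun~\cite{Sch00} proved that it is a lower bound for tensor codes. Determining a codeword from a few random rows and columns is the method of Gopalan, Guruswami and Raghavendra~\cite{GGR11} for list-decoding tensor codes. Conditioning on random vertices of an expander appears in~\cite{JST23}. Our potential argument is in the spirit of the doubling arguments used to bound the dimension of $2$-query locally correctable codes~\cite{BDSS11}. Stopping sets are a standard tool for erasure decoding~\cite{DPTRU02}, and spectral bounds on their size appear in~\cite{KS07}.

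\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} presents \textsc{PeelDecode} with a preliminary bound on the list dimension, and Section~\ref{sec:dim} improves this bound to prove Theorem~\ref{thm:main}. Section~\ref{sec:gd} proves Theorem~\ref{thm:gd} and Corollary~\ref{cor:sharp}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Expander Graphs.}
Let $G=(L\cup R,E)$ be a $d$-regular bipartite graph with $|L|=|R|=n$. Its expansion $\lambda$ is the second largest singular value of its biadjacency matrix, and we write $\mu=\lambda/d$. The \emph{double cover} of a $d$-regular graph $\tilde G$ has a copy of the vertex set of $\tilde G$ on each side, and has the adjacency matrix of $\tilde G$ as its biadjacency matrix. Its expansion is $\max\{\lambda_2,|\lambda_n|\}$, where $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $\tilde G$.

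We write $\Gamma(v)$ for the neighbors of $v$, $E(v)$ for the edges at $v$, and $E(S,T)$ for the edges between $S$ and $T$. For a set $X$ of vertices on one side put $\nu(X)=|X|/n$, and for $H\subseteq E$ put $\nu(H)=|H|/(nd)$. The symbols $\E_u$ and $\E_v$ denote averages over all $u\in L$ and all $v\in R$, respectively.

\begin{lemma}[Expander Mixing Lemma, see \cite{HLW06}]\label{lem:eml}
For $S\subseteq L$ and $T\subseteq R$,
\[ \big|\nu(E(S,T))-\nu(S)\nu(T)\big|\le\mu\sqrt{\nu(S)\nu(T)}. \]
\end{lemma}

For $f:L\to\mathbb{R}$ and $v\in R$, let
\[ \Delta f(v)=\frac1d\sum_{u\in\Gamma(v)}f(u)-\E_uf(u). \]
By the definition of $\lambda$, we have $\E_v[\Delta f(v)^2]\le\mu^2\,\E_u[f(u)^2]$. We will apply this to many functions at once.

\begin{lemma}\label{lem:many}
Let $(f_\alpha)_{\alpha\in I}$ be a finite family of functions on $L$, and let $T\subseteq R$. For each $v\in T$ let $I_v\subseteq I$ have size at most $q$, and put $\xi(v)=\sum_{\alpha\in I_v}|\Delta f_\alpha(v)|$. Then
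\[ \E_v\big[\one_T(v)\,\xi(v)^2\big]\le q\mu^2\,\E_u\sum_{\alpha\in I}f_\alpha(u)^2. \]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $\xi(v)^2\le q\sum_{\alpha\in I}\Delta f_\alpha(v)^2$ for $v\in T$. Now average over $v$.
\end{proof}

\paragraph{Expander Codes.}
Each vertex $v$ comes with an arbitrary ordering of $E(v)$, which identifies $\F_2^{E(v)}$ with $\F_2^d$. The expander code is
\[ \cC(G,\cC_0)=\{c\in\F_2^E : c|_{E(v)}\in\cC_0\text{ for all }v\in L\cup R\}. \]
A set of edges \emph{meets} $v$ if it contains an edge of $E(v)$.

\begin{definition}
A set $H\subseteq E$ is a \emph{stopping set} if $|H\cap E(v)|\ge\delta d$ for every vertex $v$ that it meets.
\end{definition}
The support of any codeword is a stopping set.

\section{The algorithm and a preliminary bound}\label{sec:alg}

We first prove the algorithmic part of Theorem~\ref{thm:main}, with a weaker bound on the dimension.

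\begin{theorem}\label{thm:prelim}
Suppose that $\mu\le\eps^{3/2}\delta/2^{r+2}$. Given $z$ with at most $(1-\eps)\delta\delta_rnd$ erasures, \textsc{PeelDecode} runs in time $O(nd^3+d^6)$, and either reports correctly that $\List_\cC(z)$ is empty or outputs a point of it and a basis of its direction space. The dimension of the list is at most $4^r/(\eps\delta)$.
\end{theorem}

The following notation is used through Section~\ref{sec:gd}. Let $F\subseteq E$ be the erased set, so that $\nu(F)\le(1-\eps)\delta\delta_r$. Let $B$ be the set of vertices with at least $\delta_rd$ edges in $F$. Put
\[ Q=2^{r-1},\qquad \gamma=\frac{\eps\delta}2,\qquad m=\frac{\delta_r}{\delta},\qquad \beta_L=\nu(B\cap L),\qquad \kappa_L=\delta-\beta_L-\gamma, \]
and define $\beta_R$ and $\kappa_R$ in the same way. Counting erasures gives $\beta_L,\beta_R\le(1-\eps)\delta$, and therefore $\kappa_L,\kappa_R\ge\gamma$.

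For $v\notin B$, let $Y_v$ be the space of inner codewords on $E(v)$ that are supported on $F$. The support of $Y_v$ has fewer than $\delta_rd$ edges, so $\dim Y_v\le r-1$.

\subsection{Finding a core}

We begin by discarding the vertices that have too many neighbors in $B$. This step belongs to the analysis only.

\begin{lemma}\label{lem:core}
Suppose that $\mu\le\eps^{3/2}\delta/8$. There are sets $L^\circ\subseteq L\setminus B$ and $R^\circ\subseteq R\setminus B$ for which the following statements hold, as do the same statements with the two sides exchanged.
\begin{enumerate}
\item[(a)] Every $v\in R^\circ$ has at most $(\beta_L+\gamma)d=(\delta-\kappa_L)d$ neighbors outside $L^\circ$.
\item[(b)] Every nonempty stopping set meets at least $\kappa_Rn$ vertices of $R^\circ$.
\item[(c)] At most $m\kappa_Rn$ vertices of $R^\circ$ have $\delta d$ or more edges in $F$.
\end{enumerate}
\end{lemma}

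\begin{proof}
Start with $B^+=B$. Add vertices to $B^+$ one at a time for as long as possible. A right vertex may be added if it has more than $(\beta_L+\gamma)d$ neighbors in $B^+$, and a left vertex if it has more than $(\beta_R+\gamma)d$. Let $L^\circ$ and $R^\circ$ consist of the vertices outside the final set. Then (a) holds.

We claim that at most $\gamma n/2$ vertices are added on each side. Otherwise, stop at the first moment when this fails, say on the right. Let $X$ be the set of added right vertices, let $x=\nu(X)>\gamma/2$, and let $Y$ be the current set $B^+\cap L$. Then $\nu(Y)\le\beta_L+\gamma/2\le\delta$, and Lemma~\ref{lem:eml} gives
\[ (\beta_L+\gamma)x<\nu(E(Y,X))\le(\beta_L+\gamma/2)x+\mu\sqrt{\delta x}. \]
Hence $x<4\mu^2\delta/\gamma^2\le\gamma/2$, a contradiction.

For (b), suppose that a nonempty stopping set $H$ meets $\sigma n$ left vertices and $\tau n$ right vertices. By Lemma~\ref{lem:eml},
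\[ \delta\max\{\sigma,\tau\}\le\nu(H)\le\sigma\tau+\mu\sqrt{\sigma\tau}\le\big(\min\{\sigma,\tau\}+\mu\big)\max\{\sigma,\tau\}. \]
So $\tau\ge\delta-\mu\ge\delta-\gamma/2$. At most $(\beta_R+\gamma/2)n$ right vertices lie outside $R^\circ$, and (b) follows.

For (c), let $\tau n$ be the number of vertices in question. They lie outside $B$, so $\tau\delta+\beta_R\delta_r\le(1-\eps)\delta\delta_r$. This gives $\tau\le m((1-\eps)\delta-\beta_R)\le m\kappa_R$.
\end{proof}

\subsection{Labeling large classes}

Write $\cL=\List_\cC(z)$. At a vertex $v\notin B$, the set of inner codewords consistent with $z$ is either empty, in which case so is $\cL$, or a coset $b_v+Y_v$. Say that $e,e'\in E(v)$ are \emph{linked at $v$} if $y_e=y_{e'}$ for all $y\in Y_v$. In that case
\begin{equation}\label{eq:link}
c_e+c_{e'}=(b_v)_e+(b_v)_{e'}\qquad\text{for all }c\in\cL.
\end{equation}
Partition $E$ into \emph{classes}, the connected components of the relation of being linked at some vertex outside $B$. There are at most $Q$ linear functionals on $Y_v$, so at most $Q$ classes meet any given $v\notin B$.

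Call a class \emph{large} if it meets at least $\gamma n/(2Q)$ vertices of $L\setminus B$. The number $s$ of large classes satisfies
\begin{equation}\label{eq:s}
s\le\frac{Qn}{\gamma n/(2Q)}=\frac{4^r}{\eps\delta}.
\end{equation}
The algorithm is given in Figure~\ref{fig:alg}. It labels edges by affine forms in variables $x_1,\dots,x_s$, one for each large class.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.92\textwidth}
\vspace{.2cm}
\textbf{Algorithm:} \textsc{PeelDecode}

\textbf{Inputs:} $G$, $\cC_0$, the parameters $r,\eps,\delta,\delta_r$, and $z\in(\F_2\cup\{\bot\})^E$.

\textbf{Output:} An affine description of $\List_\cC(z)$, or ``empty''.

\medskip
If $n<2d$, solve for the list directly by Gaussian elimination. Otherwise:
\begin{enumerate}
\item Compute $b_v$ and $Y_v$ for each $v\notin B$. If some $b_v$ does not exist, return ``empty''.
\item Find the classes. Choose an edge $e_i$ in the $i$'th large class and give it the label $\psi_{e_i}=x_i$. Using \eqref{eq:link} along a spanning tree of links, label each other edge of that class by $x_i$ or $x_i+1$. Label each remaining unerased edge $e$ by the constant $z_e$.
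\item While some vertex $v$ has at least one and fewer than $\delta d$ unlabeled edges, express these coordinates of $\cC_0$ as linear functions of the labeled coordinates at $v$, and label them accordingly.
\item Let $\psi(x)=(\psi_e(x))_{e\in E}$. Solve the linear system in $x$ which says that $\psi(x)\in\cC$ and that $\psi(x)$ agrees with $z$ outside $F$. Return the image of the solution space under $\psi$, or ``empty'' if there is no solution.
\end{enumerate}
\vspace{.1cm}
\end{minipage}}
\caption{\textsc{PeelDecode}.}\label{fig:alg}
\end{figure}

\subsection{Completing the labeling}

Each iteration of Step 3 can be carried out, because a codeword of $\cC_0$ is determined by any set of more than $(1-\delta)d$ coordinates. The next lemma shows that Step 3 labels every edge.

\begin{lemma}\label{lem:nostop}
Under the hypothesis of Theorem~\ref{thm:prelim}, every nonempty stopping set contains an edge of a large class.
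\end{lemma}

\begin{proof}
Suppose that $H$ is a nonempty stopping set with no such edge. Let $S\subseteq L^\circ$ and $T\subseteq R^\circ$ be the sets of vertices of $L^\circ$ and $R^\circ$ that it meets. Put $\sigma=\nu(S)$, $\tau=\nu(T)$ and $H^\circ=H\cap E(S,T)$. By Lemma~\ref{lem:core}(b), $\sigma,\tau>0$. By Lemma~\ref{lem:core}(a), each vertex of $S\cup T$ has at least $\gamma d$ edges in $H^\circ$. So $\nu(H^\circ)\ge\gamma\max\{\sigma,\tau\}$.

For each class $K$ that is not large, let $\sigma_Kn$ and $\tau_Kn$ be the numbers of vertices of $S$ and $T$ that it meets. Then $\sigma_K<\gamma/(2Q)$, $\sum_K\sigma_K\le Q\sigma$ and $\sum_K\tau_K\le Q\tau$. Lemma~\ref{lem:eml} and Cauchy--Schwarz give
\[ \nu(H^\circ)\le\sum_K\big(\sigma_K\tau_K+\mu\sqrt{\sigma_K\tau_K}\big)\le\frac\gamma2\,\tau+\mu Q\sqrt{\sigma\tau}\le\frac{3\gamma}4\max\{\sigma,\tau\}, \]
since $\mu Q\le\gamma/4$. This is a contradiction.
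\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prelim}]
First consider Steps 1--4, for any $n$. The edges left unlabeled by Step 3 form a stopping set that avoids the large classes, so by Lemma~\ref{lem:nostop} there are none. By \eqref{eq:link} and induction over Step 3, every $c\in\cL$ satisfies $c=\psi(c_{e_1},\dots,c_{e_s})$. Hence Step 4 returns exactly $\cL$. The map $\psi$ is injective, so a basis for the solutions gives a basis for the list. By \eqref{eq:s}, $\dim\cL\le s\le4^r/(\eps\delta)$.

We turn to the running time. Step 1 and the computation of the links take time $O(d^3)$ per vertex. It is enough to keep $O(d)$ links per vertex, so the rest of Step 2 takes time $O(nd(s+1))$ by graph search. For Step 3 we keep a count of unlabeled edges at each vertex and a queue of eligible vertices. Each vertex is processed at most once, in time $O(d^3+d^2s)$. Step 4 has $O(nd)$ equations in $s$ unknowns. Each equation is formed in time $O(d(s+1))$ and reduced against the earlier ones in time $O((s+1)^2)$. Including the output, the total is $O(nd(d+s)^2)$.

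Suppose that $n\ge2d$. The squared singular values of the biadjacency matrix sum to $nd$, so $d^2+(n-1)\lambda^2\ge nd$ and thus $\mu^2\ge1/(2d)$. The hypothesis on $\mu$ now gives $4^r\le\eps^3\delta^2d/8$. So $s\le d$, and the time is $O(nd^3)$. If $n<2d$, the code has length less than $2d^2$, and Gaussian elimination takes time $O(d^6)$.
\end{proof}

\section{Final bound on the list dimension}\label{sec:dim}

The hypothesis of Theorem~\ref{thm:main} implies that of Theorem~\ref{thm:prelim}, because $\delta\le\delta_r$. So Theorem~\ref{thm:main} follows from the next lemma, whose proof occupies this section.

\begin{lemma}\label{lem:dim}
Under the hypothesis of Theorem~\ref{thm:main}, every subspace $V\subseteq\cC$ supported on $F$ has dimension at most $12r^2m$.
\end{lemma}

\subsection{Passing to the dual space}\label{sec:dual}

This subsection uses only the conclusions of Lemma~\ref{lem:core}. Let $V\subseteq\cC$ be a nonzero subspace supported on $F$. For an edge $e$, let $\ell_e\in V^*$ be the functional $c\mapsto c_e$. For a vertex $v$, let
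\[ U_v=\mathrm{span}\{\ell_e: e\in E(v)\}\subseteq V^*. \]
Then $\dim U_v=\dim V|_{E(v)}$. For $v\notin B$ we have $V|_{E(v)}\subseteq Y_v$, so $|U_v|\le Q$. Define
\[ S=\{u\in L^\circ:U_u\ne0\},\qquad T=\{v\in R^\circ:U_v\ne0\},\qquad\sigma=\nu(S),\qquad\tau=\nu(T). \]
By Lemma~\ref{lem:core}(b) and (c),
\begin{equation}\label{eq:sizes}
\kappa_L\le\sigma\le m\kappa_L\qquad\text{and}\qquad\kappa_R\le\tau\le m\kappa_R.
\end{equation}
Say that a subspace $W\subseteq V^*$ \emph{covers} a vertex $v$ if $U_v\subseteq W$. Equivalently, every codeword in the annihilator $W^\perp\subseteq V$ vanishes on $E(v)$.

\begin{observation}\label{obs:escape}
If $W$ does not cover $v\in T$, then at least $\kappa_Ld$ edges $e$ from $v$ to $S$ have $\ell_e\notin W$. If $W$ does not cover $u\in S$, then at least $\kappa_Rd$ edges $e$ from $u$ to $T$ have $\ell_e\notin W$.
\end{observation}
\begin{proof}
For the first statement, take $c\in W^\perp$ that is nonzero on $E(v)$. It is nonzero on at least $\delta d$ edges at $v$, and by Lemma~\ref{lem:core}(a) at least $\kappa_Ld$ of these end in $L^\circ$. Each such edge has $\ell_e(c)=1$, so $\ell_e\notin W$ and its left endpoint lies in $S$. The second statement is symmetric.
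\end{proof}

\subsection{Growing a potential}

For the rest of this section, assume the hypothesis of Theorem~\ref{thm:main}. Since $2^{r+2}=8Q$, it gives
\begin{equation}\label{eq:hyp}
16\mu^2Q^2m\le\frac{\eps^3\delta^2}{4}\le\gamma^2\le\kappa_L\kappa_R.
\end{equation}
For a nonempty set $P\subseteq S$ and a subspace $W\subseteq V^*$, define
\[ \Phi_P(W)=\E_u\left[\one_P(u)\,\frac{|U_u\cap W|}{|U_u|}\right]. \]
This is nondecreasing in $W$, and it always satisfies
\begin{equation}\label{eq:range}
\nu(P)/Q\le\Phi_P(W)\le\nu(P).
\end{equation}

\begin{lemma}\label{lem:growth}
Suppose that $W$ covers no vertex of $P$ and that $\Phi_P(W)\ge\kappa_L/(4Q)$. If $v$ is uniformly random in $T$, then
\[ \E\left[\frac{\Phi_P(W)}{\Phi_P(W+U_v)}\right]\le1-\frac{\kappa_R}{4\tau}. \]
\end{lemma}

\begin{proof}
Put $p=\Phi_P(W)$ and $g(v)=\Phi_P(W+U_v)-p\ge0$. For each vertex $w$, let $\bar U_w$ be the image of $U_w$ in $V^*/W$. Define
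\[ f(u)=\frac{\one_P(u)}{|\bar U_u|},\qquad f_\alpha(u)=f(u)\,\one[\alpha\in\bar U_u]\quad\text{for }\alpha\in V^*/W. \]
Then $f_0=f$, $\E_uf(u)=p$, and $\sum_\alpha f_\alpha(u)^2=f(u)$. The image of $U_u$ in $V^*/(W+U_v)$ has size $|\bar U_u|/|\bar U_u\cap\bar U_v|$. Therefore
\begin{equation}\label{eq:g}
g(v)=\E_u\big[f(u)\,(|\bar U_u\cap\bar U_v|-1)\big]=\sum_{\alpha\in\bar U_v\setminus\{0\}}\E_uf_\alpha(u).
\end{equation}
We compare $g$ with a quantity defined by the edges at $v$, namely
\[ h(v)=\frac1d\sum_{u\in\Gamma(v)}f(u)\,\one[\ell_{(u,v)}\notin W]. \]
Since $W$ covers no vertex of $P$, Observation~\ref{obs:escape} gives
\begin{equation}\label{eq:h}
\E_v[\one_T(v)h(v)]\ge\kappa_Rp.
\end{equation}

For $v\in T$ let $\xi(v)=\sum_{\alpha\in\bar U_v}|\Delta f_\alpha(v)|$. We bound $h(v)$ in two ways. Dropping the indicator gives $h(v)\le p+\Delta f_0(v)\le p+\xi(v)$. Also, if $\ell_{(u,v)}\notin W$, then its image is a nonzero element of $\bar U_u\cap\bar U_v$. So by \eqref{eq:g},
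\[ h(v)\le\sum_{\alpha\in\bar U_v\setminus\{0\}}\frac1d\sum_{u\in\Gamma(v)}f_\alpha(u)\le g(v)+\xi(v). \]
Together these give $\min\{g(v),p\}\ge h(v)-\xi(v)$ for $v\in T$.

By Lemma~\ref{lem:many}, $\E_v[\one_T\,\xi^2]\le Q\mu^2p$. Hence $\E_v[\one_T\,\xi]\le\mu\sqrt{Q\tau p}$ by Cauchy--Schwarz. By \eqref{eq:sizes}, \eqref{eq:hyp} and the lower bound on $p$,
\[ \mu^2Q\tau\le\mu^2Qm\kappa_R\le\frac{\kappa_L\kappa_R^2}{16Q}\le\frac{\kappa_R^2\,p}4. \]
Thus $\E_v[\one_T\,\xi]\le\kappa_Rp/2$, and \eqref{eq:h} yields $\E_v[\one_T\min\{g,p\}]\ge\kappa_Rp/2$. In other words, the mean of $\min\{g/p,1\}$ over $T$ is at least $\kappa_R/(2\tau)$. To finish, apply the inequality $1/(1+y)\le1-\frac12\min\{y,1\}$, valid for $y\ge0$, with $y=g(v)/p$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $N\subseteq V^*$ be a subspace with $\Phi_P(N)\ge\kappa_L/(4Q)$, and let $v_1,\dots,v_t$ be independent and uniformly random in $T$. The probability that $N+U_{v_1}+\dots+U_{v_t}$ covers no vertex of $P$ is at most $Q\exp(-t\kappa_R/(4\tau))$.
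\end{lemma}

\begin{proof}
Let $W_i=N+U_{v_1}+\dots+U_{v_i}$. Let $Z_i=1/\Phi_P(W_i)$ if $W_i$ covers no vertex of $P$, and let $Z_i=0$ otherwise. Once $Z_i$ is zero it stays zero, and $\Phi_P(W_i)\ge\Phi_P(N)$ for all $i$. So Lemma~\ref{lem:growth} gives
\[ \E[Z_i\mid v_1,\dots,v_{i-1}]\le\Big(1-\frac{\kappa_R}{4\tau}\Big)Z_{i-1}. \]
By \eqref{eq:range}, $Z_0\le Q/\nu(P)$, and $Z_t\ge1/\nu(P)$ whenever $Z_t\ne0$. Markov's inequality completes the proof.
\end{proof}

\subsection{Covering most vertices}

We now choose the sets $P$. For $v\in T$ and a hyperplane $N$ of $U_v$ (a linear subspace of codimension one), let
\[ P(v,N)=\{u\in S: U_u\cap U_v\not\subseteq N\}. \]
Call $v$ \emph{typical} if, for every such $N$, this set is nonempty and $\Phi_{P(v,N)}(N)\ge\kappa_L/(2Q)$.

\begin{claim}\label{clm:typical}
At least three quarters of the vertices of $T$ are typical.
\end{claim}

\begin{proof}
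For nonzero $\alpha\in V^*$, let $S_\alpha=\{u\in S:\alpha\in U_u\}$. For $v\in T$, put $\zeta(v)=\sum_{\alpha\in U_v\setminus\{0\}}|\Delta\one_{S_\alpha}(v)|$. Each $u\in S$ lies in at most $Q$ of the sets $S_\alpha$. So Lemma~\ref{lem:many}, \eqref{eq:sizes} and \eqref{eq:hyp} give
\[ \E_v[\one_T\,\zeta^2]\le\mu^2Q^2\sigma\le\frac{\kappa_L^2\kappa_R}{16}. \]
By Markov's inequality, at most $\kappa_Rn/4\le|T|/4$ vertices of $T$ have $\zeta(v)>\kappa_L/2$. We show that all the others are typical.

Let $\zeta(v)\le\kappa_L/2$, let $N$ be a hyperplane of $U_v$, and put $P=P(v,N)$. By Observation~\ref{obs:escape}, at least $\kappa_Ld$ neighbors of $v$ lie in some $S_\alpha$ with $\alpha\in U_v\setminus N$. In particular $P$ is nonempty, and
\[ \sum_{\alpha\in U_v\setminus N}\nu(S_\alpha)\ge\kappa_L-\zeta(v)\ge\frac{\kappa_L}2. \]
If $u\in P$, then $U_u\cap N$ has index two in $U_u\cap U_v$, so $|U_u\cap N|=|U_u\cap(U_v\setminus N)|$. If $u\in S\setminus P$, then $U_u\cap(U_v\setminus N)$ is empty. Hence
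\[ \Phi_P(N)=\E_u\left[\one_S(u)\,\frac{|U_u\cap(U_v\setminus N)|}{|U_u|}\right]\ge\frac1Q\sum_{\alpha\in U_v\setminus N}\nu(S_\alpha)\ge\frac{\kappa_L}{2Q}.\qedhere \]
\end{proof}

\begin{claim}\label{clm:half}
Some subspace $W\subseteq V^*$ of dimension at most $6r^2\tau/\kappa_R$ covers at least half of the vertices of $T$.
\end{claim}

\begin{proof}
Let $t=\lceil(8r\ln2)\,\tau/\kappa_R\rceil$, and let $W=U_{v_1}+\dots+U_{v_t}$ for independent uniformly random $v_i\in T$. Since $\tau\ge\kappa_R$,
\[ \dim W\le(r-1)(8r\ln2+1)\,\tau/\kappa_R\le6r^2\tau/\kappa_R. \]
Fix a typical vertex $v$. If $W$ does not cover $v$, then $W\cap U_v$ lies in some hyperplane $N$ of $U_v$, and so
\[ (N+W)\cap U_v=N+(W\cap U_v)=N. \]
For every $u\in P(v,N)$, the space $U_u$ contains an element of $U_v\setminus N$. Thus $N+W$ covers no vertex of $P(v,N)$. For each fixed $N$, Lemma~\ref{lem:hit} bounds the probability of this last event by $Q4^{-r}$. There are fewer than $Q$ hyperplanes, so $v$ is uncovered with probability at most $Q^24^{-r}=1/4$.

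By Claim~\ref{clm:typical}, the expected number of uncovered vertices of $T$ is at most $|T|/4+|T|/4$. Some choice of $W$ does at least as well as the expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
If $V\ne0$, replace $V$ by $W^\perp$, where $W$ is given by Claim~\ref{clm:half}. This lowers the dimension by at most $6r^2\tau/\kappa_R$. The new set $T$ consists of the vertices of the old one that $W$ did not cover, so $\tau$ falls by at least half. Repeat this step, keeping $F$, $L^\circ$ and $R^\circ$ fixed. By \eqref{eq:sizes}, we start with $\tau\le m\kappa_R$, and $\tau\ge\kappa_R$ as long as the space is nonzero. So we reach the zero space, and the original dimension is at most $6r^2m\,(1+\frac12+\frac14+\cdots)=12r^2m$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Generalized distances of expander codes}\label{sec:gd}

In this section we prove Theorem~\ref{thm:gd} and Corollary~\ref{cor:sharp}. We assume throughout that $r\ge2$ and
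\begin{equation}\label{eq:strong}
\mu\le\eps^2\delta\,2^{-\binom r2-3}.
\end{equation}
Since $\binom r2\ge r-1$, Theorem~\ref{thm:prelim} and Lemma~\ref{lem:core} both apply. The next lemma finds a right vertex whose space intersects almost as many spaces $U_u$ as it would in a tensor code.

\begin{lemma}\label{lem:onevertex}
Let $\nu(F)\le(1-\eps)\delta\delta_r$, and let $V\subseteq\cC$ be a nonzero subspace supported on $F$. In the notation of Section~\ref{sec:dual}, some $v\in T$ satisfies
\[ \nu\big(\{u\in S:U_u\cap U_v\ne0\}\big)\ge\Big(1-\frac\eps2\Big)\frac{\kappa_L}{\delta}\,\delta_{\dim U_v}. \]
\end{lemma}

\begin{proof}
For a subspace $X$ of dimension $j$, put $w_X=2^{\binom j2}$. The $q$-binomial theorem, with $q=2$, states that for any finite-dimensional space $U$ over $\F_2$,
\begin{equation}\label{eq:qbinom}
\sum_{X\subseteq U}w_X\,y^{\dim X}=\prod_{i=0}^{\dim U-1}(1+2^iy),
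\end{equation}
where the sum is over all subspaces. Let $J(u,v)$ be the indicator of the event that $u\in S$, $v\in T$ and $U_u\cap U_v\ne0$. For a nonzero subspace $X\subseteq V^*$, let $S_X=\{u\in S:X\subseteq U_u\}$ and $T_X=\{v\in T:X\subseteq U_v\}$. Taking $U=U_u\cap U_v$ and $y=-1$ in \eqref{eq:qbinom} gives
\[ J(u,v)=\sum_{X\ne0}(-1)^{\dim X-1}\,w_X\,\one_{S_X}(u)\,\one_{T_X}(v). \]
Taking $y=1$ shows that $\sum_{X\subseteq U}w_X\le\Lambda:=2^{\binom r2}$ whenever $\dim U\le r-1$. So $\sum_{X\ne0}w_X\nu(S_X)\le\Lambda\sigma$ and $\sum_{X\ne0}w_X\nu(T_X)\le\Lambda\tau$. By Lemma~\ref{lem:eml} and Cauchy--Schwarz,
\begin{equation}\label{eq:Jmix}
\Big|\frac1{nd}\sum_{(u,v)\in E}J(u,v)-\E_u\E_vJ(u,v)\Big|\le\mu\sum_{X\ne0}w_X\sqrt{\nu(S_X)\nu(T_X)}\le\mu\Lambda\sqrt{\sigma\tau}.
\end{equation}

Let $H$ be the set of edges $e\in E(S,T)$ with $\ell_e\ne0$. Then $J=1$ on $H$. Observation~\ref{obs:escape} with $W=0$ gives $\nu(H)\ge\gamma\max\{\sigma,\tau\}$. By \eqref{eq:strong}, $\mu\Lambda\le\eps\gamma/2$, so \eqref{eq:Jmix} implies
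\[ \E_u\E_vJ(u,v)\ge(1-\eps/2)\,\nu(H). \]
Finally, a vertex $v\in T$ with $\dim U_v=j$ has at least $\delta_jd$ edges with $\ell_e\ne0$. By Lemma~\ref{lem:core}(a), the number of these in $H$ is at least $(\delta_j-(\delta-\kappa_L))d\ge(\kappa_L/\delta)\delta_jd$, where we used $\delta_j\ge\delta\ge\kappa_L$. Hence
\[ \sum_{v\in T}\E_uJ(u,v)\ge\sum_{v\in T}\Big(1-\frac\eps2\Big)\frac{\kappa_L}\delta\,\delta_{\dim U_v}. \]
The set $T$ is nonempty by \eqref{eq:sizes}, so one of its vertices has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gd}]
Let $V\subseteq\cC$ have dimension $k$ and support $F$, and put $\theta=\min\{\delta\delta_r,\omega_k\}$. We must show that $\nu(F)>(1-\eps)\theta$. We may assume that $\theta>0$ and $\nu(F)\le(1-\eps)\delta\delta_r$. Fix $L^\circ$ and $R^\circ$ as in Lemma~\ref{lem:core}.

We construct a chain $V=V_0\supset V_1\supset\dots\supset V_t=0$. Given $V_{i-1}\ne0$, apply Lemma~\ref{lem:onevertex} to it. Let $v_i$ be the resulting vertex, let $k_i=\dim U_{v_i}$, and let $S_i=\{u\in S:U_u\cap U_{v_i}\ne0\}$, all with respect to $V_{i-1}$. Let $V_i$ consist of the codewords of $V_{i-1}$ that vanish on $E(v_i)$. Then $1\le k_i<r$, $\sum_ik_i=k$, and
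\begin{equation}\label{eq:Si}
\nu(S_i)\ge(1-\eps/2)(\kappa_L/\delta)\,\delta_{k_i}.
\end{equation}
Passing from $V_{i-1}$ to $V_i$ lowers the dimension of the restriction to $E(u)$ by $\dim(U_u\cap U_{v_i})$, which is at least $1$ for $u\in S_i$.

Let $j(u)$ be the number of sets $S_i$ that contain $u$. For $u\in L^\circ$ we have just shown that $j(u)\le\dim V|_{E(u)}\le r-1$. So $u$ has at least $\delta_{j(u)}d\ge\varphi(j(u))d$ edges in $F$. Outside $L^\circ$ we have $j(u)=0$. Counting the edges of $F$ at $B\cap L$ and at $L^\circ$,
\[ \nu(F)\ge\beta_L\delta_r+\E_u\,\varphi(j(u)). \]
Now renumber the pairs $(k_i,S_i)$ so that $k_1\ge\dots\ge k_t$. The increments $\varphi(i)-\varphi(i-1)$ are nonnegative and nonincreasing, so any $j$ of them sum to at most $\varphi(j)$. Thus
\[ \varphi(j(u))\ge\sum_{i=1}^t\big(\varphi(i)-\varphi(i-1)\big)\one_{S_i}(u). \]
Averaging over $u$ and using \eqref{eq:Si} and $\beta_L+\kappa_L=(1-\eps/2)\delta$, we obtain
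\[ \nu(F)\ge\frac{\beta_L}{\delta}\,\delta\delta_r+\Big(1-\frac\eps2\Big)\frac{\kappa_L}\delta\,\omega_k\ge\Big(1-\frac\eps2\Big)^2\theta>(1-\eps)\theta.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
In a $j$-dimensional subspace of $\cC_0$, each coordinate of the support is nonzero in exactly $2^{j-1}$ of the $2^j-1$ nonzero codewords. Hence, for $1\le j<r$,
\[ \delta_j\ge(2-2^{1-j})\delta\ge\frac{2j\delta}{j+1}\ge\frac{2j\delta}r. \]
So we may take $\varphi(j)=2j\delta/r$, and then $\omega_k\ge4k\delta^2/r^2$. If a $k$-dimensional subspace of $\cC$ is supported on at most $(1-\eps)\delta\delta_rnd$ edges, Theorem~\ref{thm:gd} forces $\omega_k<\delta\delta_r$. That is, $k<r^2\delta_r/(4\delta)$. With Theorem~\ref{thm:prelim}, this proves Item 1.

For Item 2, take $k=r$ and $\varphi(j)=\delta_{\min\{j,r\}}$. The partition with a single part contributes $\delta\delta_r$ to \eqref{eq:WY}, so $\omega=\min\{\delta\delta_r,\omega_r\}$. Theorem~\ref{thm:gd} gives $\delta_r(\cC)>(1-\eps)\omega$. Since $\omega\le\delta\delta_r$, Theorem~\ref{thm:prelim} provides the decoder.
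\end{proof}

\section{Lower bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. We use two published results.
\begin{itemize}
\item For each even $b\ge4$ and all sufficiently large $N$, there is a simple $b$-regular graph on $N$ vertices whose nontrivial eigenvalues have absolute value at most $3\sqrt b$. This follows from Friedman's theorem~\cite{Fri08}. We call such a graph \emph{good}.
\item Two simple graphs on $N$ vertices with maximum degrees $d_1,d_2$ can be placed edge-disjointly on the same $N$ vertices if $2d_1d_2<N$ (Sauer and Spencer~\cite{SS78}).
\end{itemize}

\paragraph{The inner code.}
Let $\Omega=\F_2^{r-1}\setminus\{0\}$ and $D=|\Omega|=2^{r-1}-1$. Let $b$ be an even integer, chosen below. The \emph{repeated simplex code} has $b$ coordinates for each $\alpha\in\Omega$. Its codeword indexed by $y\in\F_2^{r-1}$ takes the value $\langle y,\alpha\rangle$ on these coordinates. Let $\cC_0$ be the direct sum of this code and the repetition code of length $(M-1)Db$. Then $d=MDb$, $\dim\cC_0=r$, and
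\[ \delta_r=1,\qquad\delta=\frac{2^{r-2}}{MD}\in\Big(\frac1{2M},\frac1M\Big]. \]
Since $\delta$ does not depend on $b$, we can choose $b$ so that $5/\sqrt b\le\min\{\mu_0,\delta2^{-r}\}$. In both constructions the received word is $\bot$ on a set $F$ and $0$ elsewhere, so the list is the space of codewords supported on $F$.

\paragraph{Item 1: the dimension of the list.}
Let $H$ be a good $b$-regular graph on a set $X$. Define a graph on $[M]\times\Omega\times X$ by joining $(i,\alpha,x)$ to $(i',\alpha',x')$ whenever $x$ and $x'$ are adjacent in $H$. This graph is simple and $d$-regular. Its normalized eigenvalues are those of $H$ together with zeros, so its double cover $G$ has $\mu\le3/\sqrt b\le\mu_0$.

At a vertex $(i,\alpha,x)$ on either side, assign the $b$ edges to vertices of the form $(i,\alpha',\cdot)$ to the $b$ simplex coordinates indexed by $\alpha'$. Assign the remaining edges to the repetition coordinates. Let $F_i$ be the set of edges whose two endpoints both have first coordinate $i$, so that $\nu(F_i)=1/M^2<4\delta^2$.

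Given a matrix $Z\in\F_2^{(r-1)\times(r-1)}$, put the value $\alpha^{\mathsf T}Z\alpha'$ on each edge from a left vertex $(i,\alpha,x)$ to a right vertex $(i,\alpha',x')$, and put $0$ outside $F_i$. This is a codeword, so each $F_i$ supports a subspace of dimension $(r-1)^2$. Let $t=\lfloor(1-\eps)\delta_r/(4\delta)\rfloor\le M$ and $F=F_1\cup\dots\cup F_t$. Then $\nu(F)\le(1-\eps)\delta\delta_r$, and $F$ supports a subspace of dimension $t(r-1)^2$. Letting $|X|$ grow gives infinitely many $n$.

\paragraph{Item 2: the required expansion.}
Let $k$ be large, and let $X$ consist of $k$ copies of each $(r-1)$-dimensional subspace of $\F_2^k$. Then $|X|\le2^{kr}$. For nonzero $\ell\in\F_2^k$, let $X_\ell$ be the set of members of $X$ that contain $\ell$. These sets have a common size $N\ge k$, and each member of $X$ lies in exactly $D$ of them.

Place a good $b$-regular graph $H_\ell$ on each $X_\ell$, one after another. The union of the graphs already placed has maximum degree at most $Db$. So for large $k$, the Sauer--Spencer theorem lets us keep them edge-disjoint. Their union $H_*$ is a simple $Db$-regular graph on $X$. Let $A_*$ be its normalized adjacency matrix, and let $\Pi$ be the orthogonal projection onto the constant functions on $X$.

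\begin{claim}\label{clm:spectrum}
$\|A_*-\Pi\|\le1/D+3/\sqrt b$.
\end{claim}
\begin{proof}
Let $A_\ell$ be the normalized adjacency matrix of $H_\ell$, and let $\Pi_\ell$ be the projection onto the constant functions on $X_\ell$, both extended by zeros. Then $A_*=\frac1D\sum_\ell A_\ell$. For every $f:X\to\mathbb{R}$,
\[ \Big|\Big\langle f,\frac1D\sum_\ell(A_\ell-\Pi_\ell)f\Big\rangle\Big|\le\frac3{D\sqrt b}\sum_\ell\|f\one_{X_\ell}\|^2=\frac3{\sqrt b}\,\|f\|^2. \]
Next, $\frac1D\sum_\ell\Pi_\ell=I^{\mathsf T}I/(DN)$, where $I$ is the incidence matrix with rows indexed by the vectors $\ell$ and columns indexed by $X$. This matrix fixes the constant functions. The matrix $II^{\mathsf T}$ has $N$ on its diagonal and a common value $N'\ge0$ elsewhere, so all but one of its eigenvalues equal $N-N'\le N$. Hence all other eigenvalues of $I^{\mathsf T}I/(DN)$ lie in $[0,1/D]$, and the claim follows.
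\end{proof}

Let $H$ be a good $Db$-regular graph on $X$, with normalized adjacency matrix $A_H$. Define a graph on $[M]\times X$ as follows. Join $(1,x)$ to $(1,x')$ if $x,x'$ are adjacent in $H_*$. For $(i,i')\ne(1,1)$, join $(i,x)$ to $(i',x')$ if $x,x'$ are adjacent in $H$. This graph is simple and $d$-regular. Let $G$ be its double cover, so that $n=M|X|$.

The normalized adjacency matrix is an $M\times M$ block matrix with all blocks equal to $A_H/M$, except that $(A_*-A_H)/M$ is added to the first diagonal block. By Claim~\ref{clm:spectrum},
\[ \mu\le\frac3{\sqrt b}+\frac1M\Big(\frac1D+\frac6{\sqrt b}\Big)\le\frac1{MD}+\frac5{\sqrt b}\le4\delta2^{-r}+\delta2^{-r}=5\delta2^{-r}. \]

At a vertex $(1,x)$ on either side, identify the subspace $x$ linearly with $\F_2^{r-1}$. For each nonzero $\ell\in x$, assign the $b$ edges that come from $H_\ell$ to the simplex coordinates indexed by $\ell$. Order all other edges arbitrarily. Let $F$ be the set of edges that come from $H_*$. Then $\nu(F)=1/M^2\le\frac12\delta\delta_r$, because $M\ge4$.

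For $y\in\F_2^k$, put $\langle y,\ell\rangle$ on every edge that comes from $H_\ell$, and put $0$ outside $F$. Each vertex $(1,x)$ sees a simplex codeword followed by zeros, and every other vertex sees only zeros. So $F$ supports a subspace of dimension $k\ge\frac1r\log_2(n/M)$. Letting $k$ grow completes the proof of Theorem~\ref{thm:lower}. \qed

\medskip
The low rate of $\cC_0$ plays no role in these examples. For $M\ge5$, the repetition code may be replaced by any nonzero linear code of the same length with minimum weight at least $4Db$. Then $\delta$ is unchanged and $4/M\le\delta_r\le1$, which is all that the two constructions use. By the Gilbert--Varshamov bound, the rate of $\cC_0$ can then tend to $1$ as $M$ grows.

\begin{thebibliography}{DPTRU02}

\bibitem[BDSS11]{BDSS11}
A.~Bhattacharyya, Z.~Dvir, S.~Saraf, and A.~Shpilka.
Tight lower bounds for 2-query LCCs over finite fields.
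In \emph{Proceedings of FOCS}, 2011.

\bibitem[DPTRU02]{DPTRU02}
C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson, and R.~L. Urbanke.
Finite-length analysis of low-density parity-check codes on the binary erasure channel.
\emph{IEEE Transactions on Information Theory}, 48(6), 2002.

\bibitem[Fri08]{Fri08}
J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Memoirs of the American Mathematical Society}, 195(910), 2008.

\bibitem[GGH26]{GGH26}
R.~Goyal, V.~Guruswami, and J.-T. Hsieh.
Explicit constant-alphabet subspace design codes.
arXiv:2604.15218, 2026.

\bibitem[GGR11]{GGR11}
P.~Gopalan, V.~Guruswami, and P.~Raghavendra.
List decoding tensor products and interleaved codes.
\emph{SIAM Journal on Computing}, 40(5), 2011.

\bibitem[Gur03]{Gur03}
V.~Guruswami.
List decoding from erasures: Bounds and code constructions.
\emph{IEEE Transactions on Information Theory}, 49(11):2826--2833, 2003.

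\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
\emph{Bulletin of the AMS}, 43(4):439--561, 2006.

\bibitem[HW18]{HW18}
B.~Hemenway and M.~Wootters.
Linear-time list recovery of high-rate expander codes.
\emph{Information and Computation}, 261:202--218, 2018.

\bibitem[JMST25]{JMST25}
F.~G. Jeronimo, T.~Mittal, S.~Srivastava, and M.~Tulsiani.
Explicit codes approaching generalized Singleton bound using expanders.
arXiv:2502.07308, 2025.

\bibitem[JS25]{JS25}
F.~G. Jeronimo and A.~Singh.
List decoding expander-based codes via fast approximation of expanding CSPs: I.
arXiv:2509.05203, 2025.

\bibitem[JST23]{JST23}
F.~G. Jeronimo, S.~Srivastava, and M.~Tulsiani.
List decoding of Tanner and expander amplified codes from distance certificates.
arXiv:2311.02263, 2023.

\bibitem[KS07]{KS07}
C.~A. Kelley and D.~Sridhara.
Eigenvalue bounds on the pseudocodeword weight of expander codes.
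arXiv:0708.2462, 2007.

\bibitem[RWZ21]{RWZ21}
N.~Ron-Zewi, M.~Wootters, and G.~Z\'emor.
Linear-time erasure list-decoding of expander codes.
\emph{IEEE Transactions on Information Theory}, 2021.
Statements are quoted from arXiv:2002.08579 (February 2020).

\bibitem[Sch00]{Sch00}
H.~G. Schaathun.
The weight hierarchy of product codes.
\emph{IEEE Transactions on Information Theory}, 46(7):2648--2651, 2000.

\bibitem[SS78]{SS78}
N.~Sauer and J.~Spencer.
Edge disjoint placement of graphs.
\emph{Journal of Combinatorial Theory, Series B}, 25(3):295--302, 1978.

\bibitem[SS96]{SS96}
M.~Sipser and D.~A. Spielman.
Expander codes.
\emph{IEEE Transactions on Information Theory}, 42(6):1710--1722, 1996.

\bibitem[ST25]{ST25}
S.~Srivastava and M.~Tulsiani.
List decoding expander-based codes up to capacity in near-linear time.
arXiv:2504.20333, 2025.

\bibitem[WY93]{WY93}
V.~K. Wei and K.~Yang.
On the generalized Hamming weights of product codes.
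\emph{IEEE Transactions on Information Theory}, 39(5):1709--1713, 1993.

\bibitem[Z\'em01]{Zem01}
G.~Z\'emor.
On expander codes.
\emph{IEEE Transactions on Information Theory}, 47(2):835--837, 2001.

\end{thebibliography}

\end{document}
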